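\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\aut}[1]{\mathrm{aut}_1(#1)}
\newcommand{\K}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Rational visibility by means of derivations]
{Rational visibility of a Lie group by means of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Left translation maps a connected Lie group $G$ to the monoid of
self-homotopy equivalences of a homogeneous space $G/U$. Using Sullivan models
of function spaces, Kuribayashi found a sufficient condition for rational
homotopy classes of $G$ to survive under this map. We prove his theorem with the
homotopy exact sequence of a fibration and the K\"unneth formula. The argument
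also identifies the kernel exactly. This gives short calculations of the visible
degrees for flag manifolds and for the homogeneous spaces of rank one.
\end{abstract}

\maketitle

\section{Introduction}

K\c edra and McDuff \cite{K-M} asked how much of the rational homotopy of a Lie
group can still be seen in larger transformation groups of a manifold on which
it acts. Kuribayashi \cite{Ku} studied this question for homogeneous spaces and
their self-homotopy equivalences. The aim of this paper is to give a simple
proof of his main theorem and of the calculations that accompany it.

Throughout, $G$ is a connected Lie group, $U$ is a closed connected subgroup and
$M=G/U$. Homology and cohomology have rational coefficients. Left translation
defines a map
$$
\lambda : G \to \aut{M}
$$
to the identity component of the monoid of self-homotopy equivalences of $M$.
We write $\lambda_*$ for the induced map on $\pi_*(-)\otimes\K$. As in \cite{Ku},
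a space $X$ is \emph{rationally visible} in $Y$ with respect to a map $X\to Y$
if that map is injective on $\pi_i(-)\otimes\K$ for all $i\geq 1$. The set
$vd(G,M)$ of \emph{visible degrees} consists of the $i$ for which
$\pi_i(G)\otimes\K$ is non-zero and is mapped injectively by $\lambda_*$.

We begin with the two leading results of \cite{Ku}. The first was proved for
maximal tori by Notbohm and Smith \cite[Proposition 2.4]{N-S}.

\begin{thm}[{\cite[Theorem 1.1]{Ku}}]\label{thm:torus}
If $G$ is simply-connected and $T\subset G$ is any torus, then $G$ is rationally
visible in $\aut{G/T}$ with respect to $\lambda$.
\end{thm}

In \cite{Ku} this is a special case of the main theorem, whose statement needs
some notation. Consider the fibration
$M\stackrel{j}{\to}BU\stackrel{p}{\to}BG$ and write
$H^*(BG)=\K[c_1,\dots,c_k]$. The Lannes division algebra
$L=(H^*(BU):H^*(M))$ is the free graded commutative algebra on
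$H^*(BU)\otimes H_*(M)$, with $\deg(h\otimes b)=\deg h-\deg b$, modulo the
relations
\begin{equation}\label{eq:Lannes}
1\otimes 1_*=1,\qquad
hh'\otimes b=\sum_i (h\otimes b_i')(h'\otimes b_i'').
\end{equation}
Here $1_*$ is the class of a point and $\sum_i b_i'\otimes b_i''$ is the coproduct
of $b$. Let $u:L\to\K$ be the algebra map with
$u(h\otimes b)=\langle j^*h,b\rangle$. Let $J_u$ be the ideal generated by the
elements of negative degree and by the elements $\eta-u(\eta)$ with
$\deg\eta=0$.

\begin{thm}[{\cite[Theorem 1.2]{Ku}}]\label{thm:main}
Let $c_{i_1},\dots,c_{i_s}$ be distinct generators. Suppose that for each $t$
there are $c_t'\in H^*(BG)$ and $b_t\in H_{\geq 1}(M)$ such that
\begin{equation}\label{eq:hyp}
p^*c_{i_t}\otimes 1_*\equiv p^*c_t'\otimes b_t
\end{equation}
modulo decomposable elements of $L/J_u$. Then there is a map
$\rho:\prod_{t=1}^s S^{\deg c_{i_t}-1}\to G$ whose source is rationally visible
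in $\aut{M}$ with respect to $\lambda\circ\rho$. This holds in particular if
all the classes $p^*c_{i_t}$ are decomposable.
\end{thm}

Numbers of statements in \cite{Ku} refer to the arXiv version. We have corrected
two evident misprints there: the congruence is taken in the division algebra of
$H^*(BU)$, and $b_t$ is a homology class.

The proof in \cite[Sections 2--5]{Ku} starts from the function space model of
Haefliger \cite{H} and Brown and Szczarba \cite{B-S}. It then builds Sullivan
models for the evaluation map, for the action $G\times M\to M$ and for $\lambda$.
Our proof uses no models. It rests on the following description of the kernel of
$\lambda_*$.

By a \emph{derivation of degree $-n$} we mean a linear map
$\theta:H^*(BU)\to H^{*-n}(M)$ such that
$\theta(hh')=\theta(h)\,j^*h'+j^*h\,\theta(h')$. We identify
$\pi_{n-1}(G)$ with $\pi_n(BG)$ by the connecting homomorphism. Thus a class
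$c\in H^*(BG)$ has a value $\langle c,\alpha\rangle\in\K$ on each
$\alpha\in\pi_{n-1}(G)\otimes\K$.

\begin{thm}\label{thm:kernel}
Let $n\geq 2$ and $\alpha\in\pi_{n-1}(G)\otimes\K$. Then $\lambda_*\alpha=0$ if
and only if there is a derivation $\theta$ of degree $-n$ such that
\begin{equation}\label{eq:key}
\theta(p^*c)=\langle c,\alpha\rangle\cdot 1\qquad\text{for all } c\in H^*(BG).
\end{equation}
\end{thm}

Theorem \ref{thm:main} needs only the ``only if'' part, which follows from a
homotopy exact sequence and the K\"unneth formula.

These tools are classical. The converse uses Thom's calculation \cite{T} of the
homotopy groups of a space of maps into an Eilenberg--MacLane space. The
description of the homotopy groups of function spaces by derivations goes back
to Sullivan and is developed in \cite{Me, B-L, L-S, B-M}. For spaces of maximal
rank, derivations are central to the work of Meier \cite{Me} and of Shiga and
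Tezuka \cite{S-T}. Gal, K\c edra and Tralle \cite[Section 2]{G-K-T} study the
pullback of $p$ to a sphere when $U$ is a maximal torus. What we add is the
observation that $\lambda$ is induced by the inclusion of the constant maps into
the space of maps $M\to BG$, so that it never has to be modelled, together with
the calculations below.

The first application concerns flag manifolds.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{Ku}}]\label{thm:flag}
Let $m=m_1+\cdots+m_l$ with $l\geq 2$ and all $m_i\geq 1$. Then
\begin{align*}
vd\bigl(SU(m),\,U(m)/(U(m_1)\times\cdots\times U(m_l))\bigr)&=\{3,5,\dots,2m-1\},\\
vd\bigl(Sp(m),\,Sp(m)/(Sp(m_1)\times\cdots\times Sp(m_l))\bigr)&=\{7,11,\dots,4m-1\}.
\end{align*}
\end{thm}

The unitary case is due to K\c edra and McDuff \cite[Proposition 4.8]{K-M}, who
prove a homological version with characteristic classes. For projective spaces
see Sasao \cite{S} and Yamaguchi \cite{Y}. The proof in \cite[Section 6]{Ku}
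uses an explicit minimal model of a Grassmannian. Ours evaluates the Leibniz
rule at a double root of a polynomial.

The second application concerns the simply-connected spaces $G/U$ of \emph{rank
one} with $G$ compact and simple. Their cohomology is generated by one class
$x$, of degree $d$ say, and they were classified by Oni\v s\v cik \cite{O}. When
$d$ is even we write $H^*(M)=\K[x]/(x^r)$. The cases are numbered as in
\cite{Ku}.

\begin{thm}\label{thm:rankone}
The visible degrees of the spaces of rank one are those given in Table~1, for
$d$ odd, and in Table~2, for $d$ even.
\end{thm}

\begin{center}
{\small
\begin{tabular}{|l|l|c|l|}
\hline
case & $(G,U)$ & $d$ & $vd(G,G/U)$\\ \hline
(2) & $(SO(2n+1),SO(2n-1))$ & $4n-1$ & $\{4n-1\}$\\
(3) & $(SU(3),SO(3))$ & $5$ & $\{5\}$\\
(4) & $(Sp(2),SU(2))$ & $7$ & $\{7\}$\\
(7), (7)$'$ & $(G_2,SU(2))$ & $11$ & $\{11\}$\\
(8), (9) & $(G_2,SO(3))$ & $11$ & $\{11\}$\\
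(10) & $(SU(n+1),SU(n))$ & $2n+1$ & $\{2n+1\}$\\
(13) & $(Spin(9),Spin(7))$ & $15$ & $\{15\}$\\
(14) & $(Spin(7),G_2)$ & $7$ & $\{7\}$\\
(15) & $(Sp(n),Sp(n-1))$ & $4n-1$ & $\{4n-1\}$\\
(18) & $(SO(2n),SO(2n-1))$, $n$ odd & $2n-1$ & $\{2n-1\}$\\
(18) & $(SO(2n),SO(2n-1))$, $n$ even & $2n-1$ & $\emptyset$\\ \hline
\end{tabular}}

\smallskip
Table 1

\medskip
{\small
\begin{tabular}{|l|l|c|c|l|}
\hline
case & $(G,U)$ & $d$ & $r$ & $vd(G,G/U)$\\ \hline
(1) & $(SO(2n+1),SO(2n-1)\times SO(2))$ & $2$ & $2n$ & $\{3,7,\dots,4n-1\}$\\
(5) & $(G_2,SO(4))$ & $4$ & $3$ & $\{11\}$\\
(6), (6)$'$ & $(G_2,U(2))$ & $2$ & $6$ & $\{3,11\}$\\
(11) & $(SU(n+1),S(U(n)\times U(1)))$ & $2$ & $n+1$ & $\{3,5,\dots,2n+1\}$\\
(12) & $(SO(2n+1),SO(2n))$ & $2n$ & $2$ & $\{4n-1\}$\\
(16) & $(Sp(n),Sp(n-1)\times S^1)$ & $2$ & $2n$ & $\{3,7,\dots,4n-1\}$\\
(17) & $(Sp(n),Sp(n-1)\times Sp(1))$ & $4$ & $n$ & $\{7,11,\dots,4n-1\}$\\
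(19) & $(F_4,Spin(9))$ & $8$ & $3$ & $\{15,23\}$\\
(20) & $(G_2,SU(3))$ & $6$ & $2$ & $\{11\}$\\ \hline
\end{tabular}}

\smallskip
Table 2
\end{center}

Two entries differ from those in \cite{Ku}. In case (18) with $n$ even,
$\lambda_*$ is non-zero in degree $2n-1$ but is not injective there, because its
source has dimension two. In case (19) the degree $15$ is visible. This fact is
due to Hertl and Lim \cite{H-L}, who treat the symmetric spaces of rank one with
minimal models. Remark \ref{rem:F4} explains the discrepancy. We do not discuss
the comparison of classifying spaces in \cite[Theorem 1.7]{Ku}, which is
independent of the results above.

The paper is arranged as follows. Section 2 associates derivations to homotopy
classes of function spaces. Theorem \ref{thm:kernel} is proved in Section 3, and
Theorems \ref{thm:torus} and \ref{thm:main} in Section 4. Sections 5 and 6 deal
with flag manifolds and with the spaces of rank one.

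\section{Preliminaries}

We write $QA$ for the space of indecomposables of a connected graded algebra
$A$. For a connected Lie group $K$, the algebra $H^*(BK)$ is polynomial on
finitely many generators of even degree, and these generators define a
rationalization of $BK$ as a product of Eilenberg--MacLane spaces
\cite[Section 15]{F-H-T}. Hence $\pi_{n-1}(K)\otimes\K$ is dual to $QH^n(BK)$.
In particular, it vanishes for odd $n$.

Let $\F(X,Y)$ be the space of maps from $X$ to $Y$. Fix a map $f:M\to BK$ and an
integer $n\geq 1$. An element $\phi\in\pi_n(\F(M,BK),f)$ is represented by a map
$\Phi:S^n\times M\to BK$ that restricts to $f$ on $*\times M$. Let
$\sigma\in H^n(S^n)$ be the standard generator. By the K\"unneth formula we can
write
$$
\Phi^*h=1\times f^*h+\sigma\times\theta_\phi(h),\qquad h\in H^*(BK).
$$
Since $\Phi^*$ is multiplicative and $\sigma^2=0$, the map $\theta_\phi$ is a
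derivation of degree $-n$ with respect to $f^*$. No signs occur, because
$f^*h$ has even degree. For a map $g:BK\to BK'$ the definition gives
\begin{equation}\label{eq:nat}
\theta_{g\circ\phi}=\theta_\phi\circ g^*.
\end{equation}

This is all that the proof of Theorem \ref{thm:main} requires. The next lemma
is a form of Thom's theorem. It serves only to show that certain classes vanish,
and in Remark \ref{rem:aut}.

\begin{lem}\label{lem:Thom}
The assignment $\phi\mapsto\theta_\phi$ induces an isomorphism from the
rationalization of $\pi_n(\F(M,BK),f)$ onto the space of derivations
$H^*(BK)\to H^{*-n}(M)$ with respect to $f^*$.
\end{lem}

\begin{proof}
The space $M$ has the homotopy type of a finite complex, as one sees by passing
to maximal compact subgroups. Let $h_i$ be polynomial generators of $H^*(BK)$, of
degrees $n_i$, and let $e:BK\to Y=\prod_iK(\K,n_i)$ be the rationalization that
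they define. For a finite connected source and a nilpotent target, rationalizing
the target rationalizes each component of the function space
\cite[Theorem II.3.11]{H-M-R}. Maps into $Y$ are classified by cohomology, so
$$
\pi_n(\F(M,Y),e\circ f)\cong\bigoplus_iH^{n_i}(S^n\times M,\,*\times M)
\cong\bigoplus_iH^{n_i-n}(M).
$$
This isomorphism sends $e\circ\phi$ to $(\theta_\phi(h_i))_i$. A derivation is
determined by its values on the $h_i$, and these values may be prescribed freely.
\end{proof}

\section{A fibration for the map $\lambda$}

Take $BG=EG/G$ and $BU=EG/U$, and fix $e_0\in EG$, so that $j(gU)=e_0gU$.
Applying $\F(M,-)$ to the bundle $p$ gives the lower row of the following map of
fibrations:
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@C28pt@R18pt{
G\ar[r]\ar[d]_{\lambda} & EG\ar[r]\ar[d] & BG\ar[d]^{\kappa}\\
\F(M,M)\ar[r] & \F(M,BU)\ar[r]^{p_\sharp} & \F(M,BG).
}}
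\end{equation}
The middle arrow sends $e$ to the map $gU\mapsto egU$, and $\kappa$ is the
inclusion of the constant maps. The base points in the lower row are the
identity, $j$ and the constant map $p\circ j$. The component of the identity in
$\F(M,M)$ is $\aut{M}$.

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $a\in\pi_n(BG)=\pi_{n-1}(G)$. By \eqref{eq:diagram}, the image of $a$ in
$\pi_{n-1}(\aut{M})$ is $\partial(\kappa_*a)$, where $\partial$ is the connecting
homomorphism of the lower row. The class $\kappa_*a$ is represented by the
composite of the projection $S^n\times M\to S^n$ with $a$. Therefore
\begin{equation}\label{eq:const}
\theta_{\kappa_*a}(c)=\langle c,a\rangle\cdot 1 .
\end{equation}

Suppose that $\lambda_*\alpha=0$. Then some positive multiple $N\alpha$ is
represented by a class $a$ with $\partial(\kappa_*a)=0$. By exactness,
$\kappa_*a=p\circ\phi$ for some $\phi\in\pi_n(\F(M,BU),j)$. By \eqref{eq:nat} and
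\eqref{eq:const}, the derivation $\theta=\theta_\phi/N$ satisfies \eqref{eq:key}.

Conversely, suppose that $\theta$ satisfies \eqref{eq:key}. By Lemma
\ref{lem:Thom} there is $N\geq 1$ such that $N\alpha$ is represented by a class
$a$ and $N\theta=\theta_\phi$ for some $\phi$. Then $\kappa_*a$ and $p\circ\phi$
have the same derivation. By Lemma \ref{lem:Thom} again, they differ by an
element of finite order. Hence $\partial(\kappa_*a)$ has finite order, and
$\lambda_*\alpha=0$.
\end{proof}

Both sides of \eqref{eq:key} are derivations in $c$ with respect to the
augmentation of $H^*(BG)$. So it is enough to check \eqref{eq:key} on generators.

\section{Proofs of Theorems \ref{thm:torus} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be even and let $\alpha\in\pi_{n-1}(G)\otimes\K$ lie in the kernel of
$\lambda_*$. We claim that $\langle c_{i_t},\alpha\rangle=0$ for every $t$.

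Take a derivation $\theta$ satisfying \eqref{eq:key}, let $\deg\e=n$, and put
$$
\tau(h\otimes b)=\langle j^*h,b\rangle+\langle\theta h,b\rangle\,\e
\ \in\ \K[\e]/(\e^2).
$$
The map $h\mapsto j^*h+\e\,\theta h$ is a ring homomorphism with values in even
degrees, and the coproduct of $H_*(M)$ is dual to the cup product. Thus $\tau$
respects \eqref{eq:Lannes} and defines a map of graded algebras
$L\to\K[\e]/(\e^2)$. It vanishes in negative degrees and equals $u$ in degree
zero, so it kills $J_u$. It kills decomposable elements because $\e^2=0$.

Now apply $\tau$ to \eqref{eq:hyp}. The left side gives
$\langle c_{i_t},\alpha\rangle\e$. The right side gives zero, since
$j^*p^*c_t'$ and $\theta(p^*c_t')$ lie in $H^0(M)$ while $b_t\in H_{\geq 1}(M)$.
This proves the claim.

Choose based maps $\alpha_t:S^{\deg c_{i_t}-1}\to G$ such that
$\langle c_{i_t},\alpha_{t'}\rangle\neq 0$ exactly when $t=t'$, and put
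$\rho(y_1,\dots,y_s)=\alpha_1(y_1)\cdots\alpha_s(y_s)$. The spheres have odd
dimension, so the inclusions of the factors form a basis of the rational homotopy
of their product. The map $\rho$ sends this basis to $\alpha_1,\dots,\alpha_s$.
By the claim, no non-trivial linear combination of these classes lies in the
kernel of $\lambda_*$.

Finally, if $p^*c_{i_t}$ is decomposable, then so is $p^*c_{i_t}\otimes 1_*$ by
\eqref{eq:Lannes}. In that case \eqref{eq:hyp} holds with $b_t=0$.
\end{proof}

Theorem \ref{thm:torus} follows, since $H^*(BT)$ is generated in degree $2$ and
all the $c_i$ have degree at least $4$. There is also a direct argument, which
works integrally. The use of evaluation in it is taken from
\cite[Corollary 1.6]{K-M} and \cite[Remark 5.1]{Ku}.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The composite of $\lambda$ with evaluation at the base point is the projection
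$G\to G/T$. This is injective on $\pi_i$ for $i\geq 2$ because $\pi_i(T)=0$, and
on $\pi_1$ because $\pi_1(G)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:flag}}

Let $(G,d)$ be $(U(m),2)$ or $(Sp(m),4)$, and let $U$ be the block diagonal
subgroup. We use Borel's description of the cohomology \cite{B}. The algebra
$H^*(BU)$ consists of the polynomials in variables $z_1,\dots,z_m$ of degree $d$
that are symmetric within each block. The algebra $H^*(BG)$ is generated by
classes $c_1,\dots,c_m$ that pull back to the elementary symmetric polynomials
$e_1,\dots,e_m$, and $H^*(M)=H^*(BU)/(e_1,\dots,e_m)$.

Let $\alpha_k\in\pi_{kd-1}(G)\otimes\K$ be dual to $c_k$. We show that
$\lambda_*\alpha_k=0$ exactly when $k=1$. This proves the theorem, since
$SU(m)\to U(m)$ is an isomorphism on $\pi_i$ for $i\geq 2$.

The operator $D=\frac1m\sum_i\partial/\partial z_i$ preserves $H^*(BU)$. It
satisfies $De_1=1$, and $De_k$ is a multiple of $e_{k-1}$ for $k\geq 2$. Hence
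$\theta=j^*\circ D$ satisfies \eqref{eq:key} for $\alpha_1$, and
$\lambda_*\alpha_1=0$.

Now suppose that $\lambda_*\alpha_k=0$, and let $\theta$ satisfy \eqref{eq:key}
for $\alpha_k$. Separating the first block from the others gives a factorization
$$
\prod_{i=1}^m(t-z_i)=A(t)B(t)\quad\text{in } H^*(BU)[t],
$$
in which $z_1$ is a root of $A$ and $z_m$ is a root of $B$. Applying $\theta$ to
the coefficients, we obtain
\begin{equation}\label{eq:Leibniz}
(-1)^kt^{m-k}=\theta(A)\,j^*B+j^*A\,\theta(B)\quad\text{in } H^*(M)[t].
\end{equation}

We specialize this identity so that $A$ and $B$ acquire a common root. Over the
ring $\K[z]/(z^{m-1})$, both $t^m$ and its derivative vanish at $t=z$. So
$t^m=(t-z)^2F(t)$ with $F$ monic. Adjoin the roots of $F$ one at a time. Each step
is a free ring extension, so we obtain a commutative ring
$\Lambda\supset\K[z]/(z^{m-1})$ over which
$$
t^m=\prod_{i=1}^m(t-\zeta_i),\qquad \zeta_1=\zeta_m=z .
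$$
The substitution $z_i\mapsto\zeta_i$ kills $e_1,\dots,e_m$, and hence defines a
ring homomorphism $H^*(M)\to\Lambda$. Apply it to \eqref{eq:Leibniz} and put
$t=z$. The right side vanishes, so $z^{m-k}=0$ in $\Lambda$. Since
$z^{m-2}\neq 0$, we conclude that $k=1$. \qed

\section{Visible degrees of the spaces of rank one}

This section proves Theorem \ref{thm:rankone}.

\medskip\noindent
\emph{The case of odd $d$.} Here $M$ is rationally a sphere $S^d$, and $j^*$
vanishes in positive degrees. A derivation of even degree $-n$ takes its values
in $H^0(M)$. It is therefore just a linear form on $QH^n(BU)$, that is, an element
of $\pi_{n-1}(U)\otimes\K$. By Theorem \ref{thm:kernel}, the kernel of
$\lambda_*$ is the image of $\pi_*(U)\otimes\K$.

The rational homotopy of $U$ lies in odd degrees, so the exact sequence of
$U\to G\to M$ shows that $\lambda_*$ has rank one in degree $d$ and vanishes in
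all other degrees. In Table 1 the space $\pi_d(G)\otimes\K$ has dimension one,
except in case (18) with $n$ even, where it has dimension two. This verifies
Table 1.

\medskip\noindent
\emph{The case of even $d$.} The Euler characteristic of $M$ is $r>0$. Hence $U$
contains a maximal torus $T$ of $G$, and the Weyl group $W_U$ has index $r$ in
$W_G$. By Borel's theorem \cite{B}, the algebras $S=H^*(BG)$ and $R=H^*(BU)$ are
the invariants of $W_G$ and $W_U$ in $H^*(BT)$. Moreover, $R$ is a free
$S$-module and $H^*(M)=R/S^+R$.

Lift $x$ to $x_1\in R$, and let $x_1,\dots,x_r$ be its translates by
representatives of $W_G/W_U$. After subtracting their mean, which lies in $S^+$,
we may assume that $\sum x_i=0$. Then
$$
P(t)=\prod_{i=1}^r(t-x_i)=t^r+a_2t^{r-2}+\cdots+a_r,\qquad a_k\in H^{kd}(BG).
$$
The powers $1,x_1,\dots,x_1^{r-1}$ form an $S$-basis of $R$, so $R=S[t]/(P)$.
Giving a derivation $\theta$ thus amounts to giving its restriction $\delta$ to
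$S$ and the value $\xi=\theta(x_1)$, subject to the single condition
\begin{equation}\label{eq:rankone}
\sum_{k=2}^r\delta(a_k)\,x^{r-k}+r\,x^{r-1}\xi=0\quad\text{in }\K[x]/(x^r).
\end{equation}
For $\delta=\langle-,\alpha\rangle$, this can be solved for $\xi$ exactly when
all the numbers $\langle a_k,\alpha\rangle$ vanish. For the groups in Table 2,
each $\pi_i(G)\otimes\K$ has dimension at most one. Theorem \ref{thm:kernel}
therefore gives
$$
vd(G,M)=\{kd-1 \mid 2\leq k\leq r,\ a_k\text{ is indecomposable in } S\}.
$$

The coefficient $a_r$ is always indecomposable. Indeed,
$QR=(QS\oplus\K t)/\K a_r$, while $QR$ and $QS$ both have dimension $\dim T$.
This settles (12) and (20). It also settles (5), because the generators of
$H^*(BG_2)$ have degrees $4$ and $12$.

If $d=2$, then $a_2=-\frac12\sum x_i^2$ is non-zero, and it is indecomposable
because $H^2(BG)=0$. This settles (6) and (6)$'$.

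Cases (11) and (17) are contained in Theorem \ref{thm:flag}. In cases (1) and
(16), the $x_i$ can be taken to be $\pm z_1,\dots,\pm z_n$, where the $z_i$ are
the standard generators of $H^2(BT)$. Then $P=\prod_i(t^2-z_i^2)$, and its
coefficients generate $S$.

In case (19) we must show that $a_2\in H^{16}(BF_4)$ is indecomposable. The
generators of $S$ have degrees $4$, $12$, $16$ and $24$. If $a_2$ were
decomposable, it would be divisible by the generator $q$ of degree $4$. This
generator is a non-degenerate quadratic form in four variables, so it is prime in
$H^*(BT;\mathbb C)$. Since $x_1+x_2+x_3=0$, we have
$$
-a_2=(x_1-\omega x_2)(x_1-\overline{\omega}x_2),\qquad \omega=e^{2\pi i/3}.
$$
Then $q$ divides one factor, and by complex conjugation it divides both. Hence
$q$ divides $x_1$. The quotient $x_1/q$ is rational and $W_U$-invariant, so
$x_1\in S^+R$. This contradicts $x\neq 0$ and completes the proof. \qed

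\begin{rem}\label{rem:F4}
The calculation of case (19) in \cite[Section 8]{Ku} assumes that a class of
$H^{24}(BF_4)$ pulls back to $y^3$, where $y\in H^8(BSpin(9))$ lifts $x$. There is
no such class. The field of fractions of $H^*(BT)$ has no non-trivial cube root of
unity, so $W_G$-invariance of $y^3$ would imply that of $y$.
\end{rem}

\begin{rem}\label{rem:aut}
Equation \eqref{eq:rankone} also recovers the known rational homotopy groups of
$\aut{M}$ for even $d$. There are no non-zero derivations of odd degree. So, by
Lemma \ref{lem:Thom} and the lower row of \eqref{eq:diagram}, the kernel and the
cokernel of $\theta\mapsto\delta$ in even degree $-n$ are
$\pi_n(\aut{M})\otimes\K$ and $\pi_{n-1}(\aut{M})\otimes\K$.

The kernel is zero: $\xi$ is a scalar for degree reasons, and \eqref{eq:rankone}
determines it. The map $\delta\mapsto\sum_k\delta(a_k)x^{r-k}$ embeds the cokernel
in the part of degree $rd-n$ of $\K[x]/(x^{r-1})$. This map is onto, because $a_r$
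is a polynomial generator of higher degree than the other $a_k$.

Thus $\pi_i(\aut{M})\otimes\K$ is $\K$ for $i=2d-1,3d-1,\dots,rd-1$ and is zero
otherwise. With Theorem \ref{thm:flag}, this shows that
$\lambda:SU(m)\to\aut{\mathbb CP^{m-1}}$ is a rational homotopy equivalence, as
in \cite{S} and \cite[Theorem 1.5]{Ku}.
\end{rem}

\end{document}
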